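# Solving generalized Rabin and Emerson–Lei games in time sublinear in the Zielonka tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fastest known fixed-parameter algorithms for games with $k$ generalized Rabin pairs, where pair $i$ has $\ell_i$ Büchi sets, pay a factor $k!\prod_i\ell_i$. This is the number of leaves of the Zielonka tree. We give a zero-error randomized algorithm that replaces each $\ell_i$ by $(\ell_i+3)/4$ and uses polynomial space. For Emerson–Lei games with $k$ colours, it replaces $k!$ by $k!/2^k$. We also show that a further exponential saving for generalized Rabin games would beat every black-box method for evaluating certain game trees.

## 1. Introduction

Eve and Adam move a token along the edges of a graph with $n\ge2$ vertices and $m$ edges. For a vertex set $X$, let $\mathrm{Inf}(X)$ mean that the play visits $X$ infinitely often, and let $\mathrm{Fin}(X)$ be its negation. In a game with *generalized Rabin pairs* (a GRP game), Eve wins if

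$$\bigvee_{i=1}^k\Big(\mathrm{Fin}(F_i)\wedge\bigwedge_{j=1}^{\ell_i}\mathrm{Inf}(I_i^j)\Big),\qquad \ell_i\ge1.$$

Put $B=\prod_i[\ell_i]$, where $[\ell]=\{1,\dots,\ell\}$. In an *Emerson–Lei game* with $k$ colours, each vertex carries a set of colours. A Boolean formula determines the winner from the set of colours seen infinitely often. Throughout, $s$ is the input size and logarithms are binary.

### Previous results

- Chatterjee, Gaiser and Křetínský [1, §4.2] solve GRP games in time $O(mn^{k+1}k\cdot k!\,|B|)$ and space $O(nk|B|)$.
- Majumdar, Sağlam and Thejaswini [2] solve ordinary Rabin games, where $|B|=1$, in time $\tilde O(mn(k!)^{1+o(1)})$.
- Hausmann, Jurdziński and Piterman [3] solve Emerson–Lei games in time $O(mk\log k\cdot k!\cdot|U(n,k/2)|)$, where $U$ is a universal tree of quasi-polynomial size. Their factor $k!$ bounds the number of leaves of the Zielonka tree. For a general GRP condition, that number is $k!\,|B|$.

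To my knowledge, [3] gives the best fixed-parameter bounds. Up to a quasi-polynomial factor, they are $k!\,|B|$ for GRP games and $k!$ for Emerson–Lei games.

Parity games are now solvable in polynomial time, by work of OpenAI and of Hajiaghayi and Mittal; see [4]. This does not lower the factors above, because the standard reduction to parity games multiplies the arena by the number of leaves. The $2^ns^{O(1)}$ algorithms of [5] address a different regime, that of very small arenas. Under the Exponential Time Hypothesis, time $2^{o(k\log k)}s^{O(1)}$ is impossible already for Rabin games (Calude et al.; see [6]).

### New results

A *zero-error* algorithm is a randomized algorithm whose answer is always correct. Expectations are over its coins, for a worst-case input. Define

$$\Gamma=k!\prod_{i=1}^k\frac{\ell_i+3}{4}.$$

**Theorem 1.** The winning regions of a GRP game can be computed with zero error, in polynomial space and expected time

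$$\Gamma\cdot n^{O(\log(2+k/\log n))}\cdot s^{O(1)}.$$

For every fixed $\varepsilon>0$, they can also be computed in polynomial space and expected time $(1+\varepsilon)^k\,\Gamma\, s^{O(1)}$. Within either time bound, one can compute a winning strategy for Eve with $|B|$ memory states.

If $k'$ pairs have $\ell_i\ge2$, then $\Gamma\le(5/8)^{k'}k!\,|B|$. In particular, when all $\ell_i\ge2$, the expected time is

$$0.63^k\cdot k!\,|B|\cdot s^{O(1)},$$

with no quasi-polynomial factor. The base $0.63$ can be taken arbitrarily close to $1/4$ as the $\ell_i$ grow.

**Theorem 2.** The winning regions of an Emerson–Lei game with $k$ colours can be computed with zero error, in polynomial space and expected time

$$\frac{k!}{2^k}\cdot n^{O(\log(2+k/\log n))}\cdot s^{O(1)}.$$

For every fixed $\varepsilon\in(0,1)$, they can also be computed in polynomial space and expected time $k!\,(2-\varepsilon)^{-k}s^{O(1)}$.

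The quantity $\Gamma$ also appears as a lower bound. The *selection game* lasts $k$ rounds. In each round, Eve picks an unused $i\in[k]$ and Adam answers with some $j_i\in[\ell_i]$. A Boolean function $f$ of the outcome determines the winner.

**Theorem 3.**

(a) A selection game whose function $f$ is given by a circuit reduces in polynomial time to a GRP game with the same $k,\ell_1,\dots,\ell_k$.

(b) Every zero-error algorithm that solves selection games using only oracle access to $f$ makes at least $\Gamma$ queries in expectation on some input.

**Scope.** The polynomials in Theorems 1 and 2 have large degree, which depends on $\varepsilon$. No improvement is claimed for ordinary Rabin games or for $k=O(\log n)$. Theorem 3 is a barrier, not an unconditional lower bound on running time.

### The idea

We start from the McNaughton–Zielonka recursion [7], with the dominion-size parameters of Parys and of Lehtinen, Parys, Schewe and Wojtczak [8]. We combine it with randomized game-tree pruning, due to Snir [9] and Saks and Wigderson [10].

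Pruning does not apply directly. A recursive call returns a set of vertices rather than a bit, and every child may contribute to that set. We treat the removal of a constant fraction of the vertices as a cutoff, since the rest can then be handled by a much cheaper call. One additional checkpoint handles the case where many small contributions add up.

## 2. Objective trees

An arena has a finite vertex set $V$, partitioned between the players, and every vertex has a successor. A *subgame* is a possibly empty set $U\subseteq V$ in which every vertex has a successor. All objectives below depend only on the set of vertices visited infinitely often. Such games are determined [7].

Write $\bar Q$ for the opponent of player $Q$. A set $D\subseteq U$ is *$Q$-closed in $U$* if every $Q$-vertex of $D$ has a successor in $D$, and no $\bar Q$-vertex of $D$ has a successor in $U\setminus D$.

The attractor $\mathrm{Attr}^U_Q(X)$ is the set of vertices from which $Q$ can force a visit to $X\cap U$ in the subgame $U$. Its complement in $U$ is $\bar Q$-closed, and hence is a subgame.

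The following definition isolates the properties of Zielonka trees that we need.

**Definition.** An *objective tree* is a finite rooted tree. Each node $t$ has an objective and an owner, and owners alternate along edges. Each non-root node $c$ has a set $X_c\subseteq V$. For every node $t$ we require:

- **(T1)** If $c$ is a child of $t$, a play satisfying $\mathrm{Fin}(X_c)$ has the same winner at $t$ and at $c$.
- **(T2)** A play satisfying $\mathrm{Inf}(X_c)$ for all children $c$ of $t$ is lost, at $t$, by the owner of $t$.

In particular, the owner of a leaf loses every play.

Let $(t,U)$ denote the game on $U$ with the objective of $t$. If $P$ owns $t$ and $c$ is a child of $t$, put

$$U_c=U\setminus\mathrm{Attr}^U_{\bar P}(X_c).$$

By (T1), the games $(t,U_c)$ and $(c,U_c)$ coincide.

A *$Q$-dominion* of $(t,U)$ is a possibly empty set $D$, $Q$-closed in $U$, such that $Q$ wins $(t,D)$ from every vertex. We use three standard facts:

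- The winning region of $Q$ is a $Q$-dominion.
- The $Q$-attractor of a $Q$-dominion is a $Q$-dominion.
- A $Q$-dominion of a $Q$-closed subgame of $U$ is a $Q$-dominion of $U$.

**Lemma 4.**

(a) If $D$ is a $Q$-dominion of $(t,U)$ and $A=\mathrm{Attr}^U_Q(X)$, then $D\setminus A$ is a $Q$-dominion of $(t,U\setminus A)$.

(b) If $D$ is a $Q$-dominion of $(t,U)$ disjoint from $X$, and $A=\mathrm{Attr}^U_{\bar Q}(X)$, then $D$ is disjoint from $A$ and is a $Q$-dominion of $(t,U\setminus A)$.

(c) If the owner $P$ of $t$ wins everywhere in a nonempty game $(t,R)$, then for some child $c$ there is a nonempty $P$-dominion of $(t,R)$ disjoint from $X_c$.

*Proof.* (a) A $Q$-vertex of $D\setminus A$ has no successor in $A$, so it keeps all its moves in $D$. A $\bar Q$-vertex of $D\setminus A$ has a successor in $U\setminus A$, and all such successors lie in $D$. Thus $D\setminus A$ is closed, and the winning strategy of $Q$ remains available.

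(b) Player $Q$ can stay in $D$ and so avoid $X$. Removing $A$ does not affect the game on $D$.

(c) Suppose $P$ has a nonempty winning region in some $(t,R_c)$. This region is the required dominion, since $R_c$ is $P$-closed in $R$.

Otherwise $\bar P$ wins everywhere in every $(t,R_c)$. The node $t$ has a child, by (T2). Let $\bar P$ keep a pointer to a child $c$. In $R_c$ he follows a winning strategy. Outside $R_c$ he forces a visit to $X_c$ and then advances the pointer cyclically. If the pointer advances infinitely often, he wins by (T2). If not, the play eventually stays in one $R_c$ and follows his winning strategy there. Both cases contradict the hypothesis. ∎

The next lemma adapts the splitting argument of [8].

**Lemma 5.** Let $P$ own the internal node $t$, let $M\ge1$, and let $D$ be a $P$-dominion of $(t,U)$ with $|D|<2M$. Suppose $A=\mathrm{Attr}_P^U(A)$ contains every $P$-dominion of $(t,U)$ of size less than $M$. Put $H=U\setminus A$.

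Then there are a child $c$ and a $P$-dominion $K\subseteq D$ of $(c,H_c)$ such that $|D\setminus(A\cup K)|<M$.

*Proof.* If $D\subseteq A$, take $K=\emptyset$. Otherwise, let $D_0$ be inclusion-maximal among the $P$-dominions of $(t,U)$ contained in $D\cap A$. The set $\mathrm{Attr}_P^D(D_0)$ is also such a dominion, so it equals $D_0$. By Lemma 4(a), $R=D\setminus D_0$ is a nonempty subgame won everywhere by $P$. Lemma 4(c) gives a child $c$ and a nonempty $P$-dominion $D_1$ of $(t,R)$ avoiding $X_c$.

Within $U$, the opponent can leave $D_1$ only by entering $D_0$. Hence $D_0\cup D_1$ is a $P$-dominion of $(t,U)$. By the maximality of $D_0$, it is not contained in $A$. It therefore has at least $M$ vertices. Setting $K=D_1\setminus A$ gives

$$|D\setminus(A\cup K)|\le|D\setminus(D_0\cup D_1)|<M.$$

A $P$-vertex of $K$ has no successor in $A$, so it keeps all its moves in $D_1$. For a $\bar P$-vertex of $K$, every successor in $H$ lies in $(D_0\cup D_1)\setminus A=K$. Thus $K$ is a $P$-dominion of $(t,H)$. Since it avoids $X_c$, Lemma 4(b) and (T1) make it a $P$-dominion of $(c,H_c)$. ∎

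### The general bound

Let $g\ge1$ be an integer. A *plan of width $g$* partitions the children of each internal node $t$ into $b_t\le g$ nonempty *blocks*. It also assigns numbers $1\le w_t\le u_t\le2w_t$ to all nodes. For an internal node $t$, put

$$\omega_t=\max_{\text{block }G}\sum_{c\in G}w_c,\qquad \Delta_t=\max_{\text{child }c}(u_c-w_c).$$

We require

$$u_t\ge b_t\omega_t,\qquad w_t\ge\frac{b_t+1}{2}\,\omega_t+\Delta_t.\tag{1}$$

Trees are given implicitly. We assume that $g$, the height and the lengths of node names are $s^{O(1)}$. We also assume that the blocks of $t$, with their children and sets $X_c$, can be enumerated in polynomial space and time $w_ts^{O(1)}$.

**Theorem 6.** For an objective tree of height $h$ with a plan of width $g$, the winning regions for the root objective can be computed with zero error, in polynomial space and expected time

$$u_{\rm root}\,(1+1/g)^h\,n^{O(\log(g+1))}\,s^{O(1)}.$$

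## 3. The algorithm

The procedure $\mathrm{Solve}(t,U,p,q,r)$ takes a node $t$, a subgame $U$ and integers $p,q,r\ge0$. Let $P$ own $t$, and put

$$N=(32/31)^r,\qquad a=N/32.$$

The precondition is $|U|<N$. The procedure returns a set $S\subseteq U$ such that:

- **(S1)** $S$ contains every $P$-dominion of $(t,U)$ of size less than $2^p$.
- **(S2)** $S$ avoids every $\bar P$-dominion of $(t,U)$ of size less than $2^q$.

**Procedure $\mathrm{Solve}(t,U,p,q,r)$.**

1. If $U=\emptyset$, $t$ is a leaf, or $p=0$, return $\emptyset$. Otherwise, if $q=0$, return $U$.
2. Set $A=\mathrm{Attr}_P^U(\mathrm{Solve}(t,U,p-1,q,r))$, $H=U\setminus A$ and $C=\emptyset$. If $|H|<31a$, go to step 5.
3. Order the $b=b_t$ blocks uniformly at random. For $i=1,\dots,b$, process the $i$th block $G$ as follows.
   - **(a)** Set $Y=\emptyset$. For each $c\in G$, in a fixed order, compute $Y_c=H_c\setminus\mathrm{Solve}(c,H_c,q,p,r)$ and add it to $Y$. If $|Y_c|\ge a$, skip the remaining children of $G$.
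   - **(b)** Set $Z=\mathrm{Attr}_P^H(Y)$ and $O_G=Z\cup\mathrm{Solve}(t,H\setminus Z,p-1,q,r)$. Add $O_G$ to $C$.
   - **(c)** If $|O_G|\ge a$, go to step 5.
   - **(d)** If $i=\lfloor b/4\rfloor$ and $|C|\ge a$, go to step 5.
4. Return $A\cup C$.
5. Set $C'=\mathrm{Attr}_P^H(C)$. Return $A\cup C'\cup\mathrm{Solve}(t,H\setminus C',p,q,r-1)$.

Two details matter for the running time. Every block is processed in the same subgame $H$, and the set returned in step 4 is not replaced by its attractor.

**Lemma 7.** The procedure terminates and satisfies (S1) and (S2) for all choices of the random orders.

*Proof.* If step 1 does not return, then $p,q\ge1$. Also $r\ge1$, because $1\le|U|<N$. In step 5 we have $|H\setminus C'|<31a=(32/31)^{r-1}$. Hence all recursive calls meet their preconditions. Each decreases $\mathrm{height}(t)+p+q+r$, and we use induction on this quantity. The answers in step 1 satisfy both properties.

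*(S2).* Let $D$ be a $\bar P$-dominion of size less than $2^q$. By induction and Lemma 4(b), $D$ avoids $A$ and is a dominion of $(t,H)$. By Lemma 4(a) and (T1), $D\cap H_c$ is a $\bar P$-dominion of $(c,H_c)$. As $\bar P$ owns $c$, property (S1) of the child call shows that $Y_c$ avoids $D$.

Lemma 4(b) and induction now show that each $Z$ and each $O_G$ avoids $D$. They show the same for $C'$ and for the recursive answer in step 5.

*(S1).* Let $D$ be a $P$-dominion of size less than $2^p$. Suppose step 5 is executed. By two applications of Lemma 4(a), $D\setminus(A\cup C')$ is a $P$-dominion of $(t,H\setminus C')$. The recursive answer contains it.

Suppose instead that step 4 is executed. Then no child was skipped, since skipping triggers 3(c). Apply Lemma 5 with $M=2^{p-1}$ to obtain $c$ and $K$. Property (S2) of the call at $c$ gives $K\subseteq Y_c$.

For the block $G$ containing $c$, the set $D\setminus(A\cup Z)$ therefore has size less than $2^{p-1}$. By Lemma 4(a), it is a $P$-dominion of $(t,H\setminus Z)$, so the call in 3(b) finds it. Hence $D\subseteq A\cup O_G$. ∎

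## 4. Expected running time

Give each invocation at a node $t$ a local cost of $w_t$. The *cost* of a call is the sum of the local costs in its recursion tree. A node has at most $b_t\omega_t\le2w_t$ children. Thus the expected running time is at most $s^{O(1)}$ times the expected cost.

Put $\alpha=1+1/g$ and $\beta=(g+1)(2g+5)$.

**Lemma 8.** Let $S$ be the output of $\mathrm{Solve}(t,U,p,q,r)$, and put

$$z=\Pr[\,|U\setminus S|\ge a\,],\qquad \Lambda=\alpha^{\mathrm{height}(t)}\beta^{p+q+r}.$$

The expected cost of the call is at most $\Lambda\,(w_t+(u_t-w_t)z)$.

*Proof.* We use the same induction as before. If step 1 returns, the cost is $w_t$ and the claim holds. Otherwise $\Lambda\ge\beta$.

**Calls at the same node.** There are at most $g+2$ of these. Given the history before such a call, its expected cost is at most $u_t\Lambda/\beta\le2w_t\Lambda/\beta$. Together with the local cost, they contribute at most

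$$\frac{(2g+5)w_t\Lambda}{\beta}=\frac{w_t\Lambda}{g+1}.\tag{2}$$

**Calls at children.** Charge $w_c$ for each executed call in 3(a), with a surcharge of $u_c-w_c$ if $|Y_c|\ge a$. The child uses the same value of $a$. By induction, given the history before the call, its expected cost is at most $\Lambda/\alpha$ times its expected charge.

Let $\chi$ be the total charge. We claim that

$$\mathbb E\chi\le w_t+(u_t-w_t)z.\tag{3}$$

Since $1/\alpha+1/(g+1)=1$, the lemma follows from (2) and (3).

To prove (3), condition on $H$. If $|H|<31a$, then $\chi=0$. Otherwise, give each block its own independent random tape for steps 3(a) and 3(b), and condition on all these tapes. This fixes $O_G$ for every block, including blocks that are never processed. Only the order of the blocks remains random. It suffices to prove (3) under this conditioning, with $z$ read as the conditional probability.

Let $T$ be the number of blocks processed, and let $C^*=\bigcup_GO_G$, the union over all blocks. A surcharge ends the current block and triggers 3(c). So at most one surcharge occurs, and $\chi\le\omega_tT+\Delta_t$.

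*Case 1: some block has $|O_G|\ge a$.* No block after it is processed, and its expected position is $(b+1)/2$. By (1), $\mathbb E\chi\le w_t$.

In the remaining two cases, every block has $|O_G|<a$. Then there is no surcharge, so $\chi\le\omega_tT$, and 3(c) never fires.

*Case 2: $|H\setminus C^*|\ge a$.* If 3(d) fires, then $\chi\le\omega_tb/4\le w_t$. Otherwise step 4 is reached. In that event $\chi\le b\omega_t\le u_t$, and $U\setminus S=H\setminus C^*$ has size at least $a$. Thus, for every order,

$$\chi\le w_t+(u_t-w_t)\,\mathbf 1[\,|U\setminus S|\ge a\,].$$

*Case 3: $|H\setminus C^*|<a$.* Now $|C^*|>30a$. Assign each vertex of $C^*$ to one block $G$ whose set $O_G$ contains it. Let $x_G<a$ be the number of vertices assigned to $G$. Then $b\ge31$, so $\rho=\lfloor b/4\rfloor/b\ge1/5$.

Let $W$ be the sum of $x_G$ over the first $\lfloor b/4\rfloor$ blocks. Its mean is $\mu=\rho|C^*|>6a$. The events that two distinct blocks lie among the first $\lfloor b/4\rfloor$ are negatively correlated. Hence

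$$\mathrm{Var}\,W\le\rho\sum_Gx_G^2\le a\mu.$$

Chebyshev's inequality gives

$$\Pr[W<a]\le\frac{a\mu}{(\mu-a)^2}\le\frac6{25}<\frac13.$$

If $W\ge a$, then 3(d) fires. Therefore $\mathbb ET\le b/4+\frac13\cdot\frac{3b}4=b/2$, and $\mathbb E\chi\le w_t$. This proves (3). ∎

*Proof of Theorem 6.* Call Solve at the root with $U=V$, $p=q=\lfloor\log n\rfloor+1$, and the least $r$ such that $(32/31)^r>n$. By Lemma 7 and determinacy, the output is exactly the winning region of the root's owner.

Since $p+q+r=O(\log n)$, we have $\beta^{p+q+r}=n^{O(\log(g+1))}$. Lemma 8 gives the time bound. The recursion has depth $h+O(\log n)$, and each frame uses polynomial space. ∎

**Remark.** On some trees the saving is a power of the tree size. For a complete binary objective tree, use singleton blocks and put $\lambda=(1+\sqrt{33})/4$. At height $j$, the weights $w=\lambda^j$ and $u=2\lambda^{j-1}$ satisfy (1), because $\lambda^2=\lambda/2+2$. Taking $g$ to be a large constant gives expected time $L^{0.754}s^{O(1)}$ for a tree with $L$ leaves.

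## 5. Proofs of Theorems 1 and 2

Both plans have $u_t=2w_t$. Then $\Delta_t=\max_cw_c$, and the first inequality in (1) follows from the second.

Put $\kappa=1+2/g$. For an integer $d\ge1$, let $y=\lceil d/g\rceil$. Every $b\le\lceil d/y\rceil$ satisfies

$$b\le g,\qquad (b+1)y\le d+2y-1\le d+1+2d/g.\tag{4}$$

### 5.1 Winning regions of GRP games

For $J\subseteq[k]$, let $\Phi_J$ be the disjunction of the pairs indexed by $J$. The tree has root $[k]$ and two kinds of nodes.

- Eve owns a node $J$, where her objective is $\Phi_J$. Its children are the nodes $(J,i)$ for $i\in J$, with associated sets $F_i$.
- Adam owns a node $(J,i)$, where Eve's objective is $\Phi_{J\setminus\{i\}}\vee\bigwedge_j\mathrm{Inf}(I_i^j)$. Its children are $\ell_i$ copies of $J\setminus\{i\}$, with associated sets $I_i^1,\dots,I_i^{\ell_i}$.

Conditions (T1) and (T2) follow directly from these formulas. The height is $2k$.

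Suppose a node has $d$ children, all of weight $w_c=x$. Divide them into $\lceil d/y\rceil$ blocks of size at most $y$. By (4),

$$\frac{b+1}{2}\,yx+x\le\kappa\,\frac{d+3}{2}\,x,$$

so the right side is a valid weight for the node. Starting from weight $1$ at the leaves, this gives

$$w_J=\kappa^{2|J|}\prod_{d=1}^{|J|}\frac{d+3}{2}\prod_{i\in J}\frac{\ell_i+3}{2},\qquad w_{(J,i)}=\kappa\,\frac{\ell_i+3}{2}\,w_{J\setminus\{i\}}.$$

The second expression does not depend on $i\in J$, so siblings do have equal weights. At the root,

$$w_{[k]}=\kappa^{2k}\binom{k+3}{3}\Gamma.$$

Theorem 6 now gives expected time

$$\Gamma\,e^{6k/g}\,n^{O(\log(g+1))}s^{O(1)}.\tag{5}$$

The choices $g=\lceil k/\log n\rceil$ and $g=\lceil6/\ln(1+\varepsilon)\rceil$ give the two bounds of Theorem 1.

### 5.2 Eve's strategy

**Construction.** We define $\mathrm{Build}(J,R)$ for a nonempty subgame $R$ on which Eve wins $\Phi_J$ everywhere. The initial call uses $[k]$ and her winning region.

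Put $R_1=R$. For $e=1,2,\dots$, while $R_e\ne\emptyset$, do the following.

1. Find a child $c=(J,i)$ such that Eve's winning region $D_e$ in $(c,(R_e)_c)$ is nonempty. One exists by Lemma 4(b) and (c).
2. For each $j\in[\ell_i]$, call Build with $J\setminus\{i\}$ on $D_e\setminus\mathrm{Attr}_{\rm Eve}^{D_e}(I_i^j)$, if this set is nonempty.
3. Put $A_e=\mathrm{Attr}_{\rm Eve}^{R_e}(D_e)$ and $R_{e+1}=R_e\setminus A_e$.

By Lemma 4(a) and (T1), Eve wins everywhere in all the new subgames. We output this recursive decomposition together with its attractor moves.

As in [1], Eve's memory is a vector $(j_1,\dots,j_k)\in B$. Counter $j_i$ advances cyclically after each visit to $I_i^{j_i}$. In $A_e\setminus D_e$ she moves towards $D_e$. In $D_e$, with its chosen pair $i$, she plays as follows:

- On $I_i^{j_i}$, she makes any move within $D_e$.
- Elsewhere in $\mathrm{Attr}_{\rm Eve}^{D_e}(I_i^{j_i})$, she moves towards $I_i^{j_i}$.
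- Otherwise she follows the recursive decomposition for $j_i$.

**Correctness.** We show by induction on $|J|$ that this strategy wins every play within $R$, from every initial memory state. The index $e$ never increases, so the play eventually stays in one $D_e$, which avoids $F_i$. If counter $i$ advances infinitely often, pair $i$ is satisfied. Otherwise the counter settles at some $j$, and the play eventually avoids $I_i^j$ and its attractor. The induction hypothesis then applies.

**Time.** Put $\Gamma_J=|J|!\prod_{i\in J}(\ell_i+3)/4$. A call $\mathrm{Build}(J,R)$ solves at most $nk$ games, each within the bound (5) with $\Gamma_J$ in place of $\Gamma$.

A vertex and a vector in $B$ select at most one call at each depth $d$. A call with index set $J$ is selected by at least $\prod_{i\in J}\ell_i$ such combinations. So these products sum to at most $n|B|$ over the calls at depth $d$. For each of those calls,

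$$\frac{\Gamma_J}{\Gamma}=\frac{(k-d)!}{k!}\prod_{i\notin J}\frac4{\ell_i+3}\le\frac{4^d}{d!}\cdot\frac{\prod_{i\in J}\ell_i}{|B|}.$$

Summing over all calls gives $\sum\Gamma_J\le n\Gamma\sum_d4^d/d!=O(n\Gamma)$. This completes the proof of Theorem 1. ∎

### 5.3 Emerson–Lei games

We use the Zielonka tree [7]. Its nodes are labelled by colour sets $C$, and the root is labelled by all colours.

- At a node $C$, the winning formula is evaluated on the colours of $C$ that are seen infinitely often.
- The owner is the player who loses when this set is all of $C$.
- The children are the maximal subsets $C'\subsetneq C$ won by the owner. The set $X_{C'}$ consists of the vertices that have a colour in $C\setminus C'$.

Condition (T1) is immediate. Condition (T2) holds because every subset of $C$ won by the owner lies in a child. The height is at most $k$.

Set $w_C=\varphi(|C|)$, where

$$\varphi(d)=\kappa^d\prod_{i=1}^d\frac{i+5}{2}=\kappa^d\binom{d+5}{5}\frac{d!}{2^d}.$$

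Consider an internal node with $d$ colours, and put $x=\varphi(d-1)$. Its children form an antichain. The Lubell–Yamamoto–Meshalkin inequality says that $\sum_{C'}1/\binom d{|C'|}\le1$. Their total weight is therefore at most

$$\max_{1\le j\le d}\binom dj\varphi(d-j)=dx.$$

The maximum is attained at $j=1$, because the ratio of term $j+1$ to term $j$ is $\frac{2(d-j)}{\kappa(j+1)(d-j+5)}\le1$.

Represent the children by consecutive half-open intervals starting at $0$, with lengths equal to their weights. Put the children of weight $x$ first. Assign a child to block $i$ if its interval starts in $[(i-1)yx,\,iyx)$. There are $b\le\lceil d/y\rceil\le d$ blocks.

No child of weight $x$ crosses a block boundary. Every other child has weight at most $\varphi(d-2)\le2x/(d+4)$. Thus $\omega_C\le yx+2x/(d+4)$, and (4) gives

$$\frac{b+1}{2}\,\omega_C+\Delta_C\le\frac{d+1+2d/g}{2}\,x+x+x\le\varphi(d).$$

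So (1) holds. The children can be enumerated by testing each subset of $C$ against its supersets in $C$. This takes polynomial space and time $3^ds^{O(1)}\le\varphi(d)s^{O(1)}$.

Theorem 6 gives expected time $k!\,2^{-k}e^{3k/g}n^{O(\log(g+1))}s^{O(1)}$. Taking $g=\lceil k/\log n\rceil$, or a sufficiently large constant, proves Theorem 2. ∎

## 6. Proof of Theorem 3

### (a) The reduction

Encode an outcome by the bits $[i\prec i']$, meaning that Eve picked $i$ before $i'$, and the bits $[j_i=j]$. Let the circuit output true when Eve wins.

Push all negations to the inputs, which at most doubles the number of gates. Replace $\neg[i\prec i']$ by $[i'\prec i]$. Replace $\neg[j_i=j]$ by the disjunction of the other values, using a false input $\bot$ if there are none. The circuit is now monotone.

Make its gates and inputs into vertices. Eve moves from each OR gate to one of its arguments, and Adam does so from each AND gate. Each input has one edge, back to the output gate, where play starts. The winning condition is defined by the following memberships and no others:

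- $[i\prec i']$ belongs to $F_{i'}$ and to every $I_i^j$. This adapts the comparison gadget of [6].
- $[j_i=j]$ belongs to $I_i^j$.

A *pass* is one trip from the output gate to an input.

*Suppose Eve wins the selection game.* She maintains an outcome consistent with her winning strategy. In each pass she forces an input that is true for this outcome. It has the form $[i\prec i']$ or $[j_i=j]$, and in both cases it lies in $I_i^{j_i}$. She then advances Adam's answer $j_i$ cyclically, keeps all earlier moves, and completes the outcome consistently with her strategy.

Consider the earliest selection round whose answer is advanced infinitely often. Eventually its pair $i$ is fixed. Every $I_i^j$ is then visited infinitely often. A visit to $F_i$ occurs at a true input $[i''\prec i]$ and advances the answer in an earlier round. So $F_i$ is visited only finitely often, and Eve wins.

*Suppose Adam wins the selection game.* He maintains an outcome consistent with his winning strategy, and forces a false input in each pass. If that input is $[i\prec i']$, then $F_{i'}$ is visited. He replaces Eve's choice $i'$ by the cyclically next pair not used in earlier rounds. He keeps the earlier rounds and completes the outcome consistently with his strategy. After any other input he changes nothing.

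Let $d$ be the earliest round whose choice is advanced infinitely often, or $k+1$ if there is none. Eventually the first $d-1$ rounds are fixed. Every pair $i$ outside these rounds occupies round $d$ infinitely often, and the choice advances from it only on a visit to $F_i$. Such a pair fails.

For a pair $i$ in a fixed round, every false input in $I_i^{j_i}$ has the form $[i\prec i']$, with $i'$ picked earlier than $i$. Visiting it would advance a round before $d$. So $I_i^{j_i}$ is visited only finitely often, and this pair fails too. Adam wins. ∎

### (b) The query lower bound

We use the contraction argument of Saks and Wigderson [10]. Give a node of the selection tree value $1$ if its owner wins, and $0$ otherwise. Eve owns the leaves. A node has value $0$ exactly when all its children have value $1$.

Say that a leaf has *prices* $(c_0,c_1)$ if querying it costs $c_v$ when its value is $v$. We may assume that no leaf is queried twice.

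**Claim.** Suppose a node has $d$ children, all leaves with prices $(c_0,c_1)$. Replacing it by a leaf with prices $(dc_1,\;c_0+(d-1)c_1/2)$ does not increase the optimal worst-case expected cost.

To prove the claim, simulate an algorithm for the original tree. Choose a special child uniformly at random, and answer $1$ for the other children. If the special child is queried, query the new leaf and answer with the opposite value. The simulation is always correct, and its costs at all other leaves equal those of the simulated algorithm.

Fix the input and the simulated algorithm's coins. Let $e$ be the number of these children that it queries when they all answer $1$. The simulation queries the new leaf with probability $e/d$.

If the new leaf has value $0$, both algorithms pay $ec_1$ here in expectation. If it has value $1$, the original algorithm pays in expectation at least

$$\frac ed\Big(c_0+\frac{e-1}{2}c_1\Big)+\Big(1-\frac ed\Big)ec_1\;\ge\;\frac ed\Big(c_0+\frac{d-1}{2}c_1\Big).$$

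The right side is what the simulation pays. This proves the claim.

Lowering prices does not increase the optimal cost either. We show inductively that an Eve node whose unused pairs form the set $J$ can be replaced by a leaf with prices $(\Gamma_J,\Gamma_J/2)$. For $J=\emptyset$, lower $(1,1)$ to $(1,1/2)$.

For $i\in J$, put $x=\Gamma_{J\setminus\{i\}}$. The claim gives the corresponding Adam node prices $(\ell_ix/2,\;(\ell_i+3)x/4)$. Since $\ell_i\ge1$, we can lower these to $(\eta/2,\eta)$, where

$$\eta=\frac{(\ell_i+3)x}{4}=\frac{\Gamma_J}{|J|}$$

does not depend on $i$. Applying the claim again gives the Eve node prices $(|J|\eta,\;|J|\eta/2)=(\Gamma_J,\Gamma_J/2)$.

In the end a single leaf remains, with prices $(\Gamma,\Gamma/2)$. A zero-error algorithm must query it, which costs $\Gamma$ when its value is $0$. ∎

### Consequence

Suppose GRP games had a zero-error algorithm with expected time $(1-\delta)^k\,\Gamma\,s^{O(1)}$ for some fixed $\delta>0$. It would solve selection games of description size $k^{O(1)}$ in exponentially fewer steps than any zero-error black-box method needs queries. Theorem 1 matches this black-box bound up to a factor $(1+\varepsilon)^ks^{O(1)}$.
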